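\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\SO}{SO^{\#}}
\newcommand{\MSO}{MSO^{\#}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}

\title{Orientability of matroids is not definable in second-order logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A matroid is orientable if it underlies an oriented matroid. We first prove that no second-order sentence characterizes the orientable matroids, even if it quantifies over relations of any arity and applies arbitrary predicates to ranks and cardinalities. We then show that no monadic sentence of this logic holds in all gammoids and only in matroids which are orientable, algebraic or entropic. Finally, we show that no such monadic sentence characterizes the transversal matroids. The proofs translate sentences into Boolean circuits of bounded depth, and use no complexity assumption.
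\end{abstract}

\section{Introduction}

Matroids are defined by a few axioms on their independent sets, and one may ask which classes of matroids are obtained by adding one more axiom. The usual language for this question is monadic second-order logic, $MSO$ for short. It defines every minor-closed class with finitely many excluded minors \cite{Hli03}, the bicircular matroids \cite{FMN} and the lattice path matroids \cite{JMMT}. On the negative side, Mayhew, Newman and Whittle proved that it does not define representability, over some field or over a given infinite field \cite{MNW18}. They had previously obtained the same conclusion for a language with arithmetic on ranks but restricted quantification \cite{MNW14}. There are similar results for some classes of gain-graphic matroids \cite{FMM}. The proofs in \cite{MNW18,FMM} use Myhill--Nerode arguments, which are specific to monadic quantifiers.

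In this article, we settle this question for the orientable matroids, the gammoids and the transversal matroids. To our knowledge it was open for all three classes, even for $MSO$. The orientable matroids are known to have infinitely many excluded minors \cite{BLV}, already in rank three \cite{Zie}, and their recognition in rank three is NP-complete \cite{RG}. Neither fact rules out an axiom: the lattice path matroids also have infinitely many excluded minors, and $MSO$ expresses NP-complete properties.

Our main result, Theorem~\ref{th:orient}, is that orientability is not definable in \emph{full} second-order logic, even with arbitrary predicates on ranks and cardinalities. We encode a word of $N$ bits in a matroid with $O(\log N)$ elements. The rank of each set depends on at most three bits, and the matroid is orientable exactly when the word has even weight. A defining sentence would thus give small circuits of bounded depth for parity. The same construction shows that orientability is outside the polynomial hierarchy when matroids are given by an independence oracle.

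We then consider monadic sentences, with the same predicates. Theorem~\ref{th:gammoid} states that none of them separates the gammoids from the matroids which are neither orientable, algebraic nor entropic. Theorem~\ref{th:transversal} states that none of them defines the transversal matroids. Here the matroids we need have too many elements for a direct translation. They are very symmetric, however, so that a tuple of sets can be replaced by a short \emph{signature}.

Several of our tools are classical. The translation of quantifiers into gates is that of Furst, Saxe and Sipser \cite{FSS}. Summaries of sets which determine dependence are used to translate matroid formulas in \cite{Hli06,Str}, with tree automata as the target; the word signature comes from \cite{Str}. Orientations of matroids of biased graphs were studied by Slilaty \cite{Sli}, and rerouting along balanced cycles was used by DeVos, Funk and Pivotto \cite{DFP}. The propagation of a hidden point along a chain of flats, which we use in Section~\ref{sec:gammoid}, also underlies Kinser's inequalities \cite{Kin}.

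\section{Matroids and Orientations}

\subsection{Matroids}

All matroids are finite. We refer to \cite{Oxl} for matroids and to \cite{BLSWZ} for oriented matroids. The rank function is denoted by $r$. We write $X+e$ for $X\cup\{e\}$ and $r(Y\mid X)$ for $r(X\cup Y)-r(X)$. The weight $|x|$ of a binary word $x$ is its number of ones.

\paragraph{Transversal matroids and gammoids}
Let $\cA$ be a family of subsets of $E$, with repetitions allowed. Its partial transversals are the independent sets of a \emph{transversal matroid}, of which $\cA$ is a presentation. A transversal matroid of rank $R$ has a presentation with exactly $R$ sets. The \emph{strict gammoids} are the duals of the transversal matroids, and the \emph{gammoids} are their restrictions. Gammoids are representable over every sufficiently large field.

For a family $\cA$ and a set $X$, let
\[
\rho_{\cA}(X)=\min_{\cJ\subseteq\cA}\Big(\big|X\cup\textstyle\bigcup\cJ\big|-|\cJ|\Big).
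\]
We call the expression in parentheses the \emph{value} of the subfamily $\cJ$. The empty subfamily has value $|X|$.

\begin{proposition}\label{prop:dual}
If $\cA$ has a transversal, then $\rho_{\cA}$ is the rank function of a strict gammoid of rank $|E|-|\cA|$.
\end{proposition}

\begin{proof}
By the defect form of Hall's theorem, the rank of $Z$ in the matroid presented by $\cA$ is the minimum over $\cJ$ of $|Z\cap\bigcup\cJ|+|\cA|-|\cJ|$. We substitute this in the formula $|X|+r(E\setminus X)-|\cA|$ for the dual rank.
\end{proof}

\paragraph{Algebraic and entropic matroids}
A matroid is \emph{algebraic} over a field $\mathbb{K}$ if its elements can be mapped to an extension of $\mathbb{K}$ so that $r(X)$ is the transcendence degree of $\mathbb{K}(X)$ over $\mathbb{K}$ for all $X$. It is \emph{entropic} if there are random variables $\xi_e$ on a finite probability space and a constant $c>0$ such that $\xi_X=(\xi_e)_{e\in X}$ has entropy $c\,r(X)$ for all $X$.

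\paragraph{Orientable matroids}
An \emph{orientation} of a matroid assigns to each circuit two opposite vectors of $\{+,-,0\}^E$ supported on it, called signed circuits. They must satisfy the elimination axiom. It says that if $X\neq -Y$ are signed circuits with opposite nonzero signs at $f$, then some signed circuit $Z$ has $Z_f=0$ and $Z_e\in\{0,X_e,Y_e\}$ for all $e$. A matroid which has an orientation is \emph{orientable}.

\begin{theorem}[Bland and Las Vergnas \cite{BLV}]\label{th:unique}
Any two orientations of a graphic matroid differ by reversing the signs on a set of elements.
\end{theorem}

Let $\cM$ be an oriented matroid on $E$, and let $\sigma$ map its signed circuits to $\{+,-,0\}$, with $\sigma(-C)=-\sigma(C)$. We say that $\sigma$ is \emph{liftable} if there is an oriented matroid $\cM'$ on $E+e_0$ such that $\cM'/e_0=\cM$ and every $(C,\sigma(C))$ is a signed circuit of $\cM'$. The next statement is the dual form of the theorem on single-element extensions.

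\begin{theorem}[Las Vergnas, see {\cite[Theorem 7.1.8]{BLSWZ}}]\label{th:LV}
The map $\sigma$ is liftable if and only if its restriction to $\cM|X$ is liftable for every $X\subseteq E$ with $|X|-r(X)=2$.
\end{theorem}

\subsection{Lifts of Graphic Matroids}

Let $G$ be a graph, possibly with parallel edges, and let $r_G$ be the rank function of its cycle matroid. A \emph{theta} is the union of three internally disjoint paths with the same two ends. It contains exactly three cycles. A set $\cB$ of cycles is a \emph{linear class} if no theta contains exactly two of its members.

\begin{definition}[Extended lift matroid, Zaslavsky \cite{Zas}]
Let $\cB$ be a linear class of $G$. The matroid $L(G,\cB)$ has ground set $E(G)+e_0$ and rank function
\[
r(X)=\begin{cases}
r_G(X)&\text{if $e_0\notin X$ and every cycle in $X$ belongs to $\cB$,}\\
r_G(X\setminus\{e_0\})+1&\text{otherwise.}
\end{cases}
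\]
\end{definition}

Contracting $e_0$ gives the cycle matroid of $G$. If a cycle $C$ is in $\cB$, then it is a circuit of $L(G,\cB)$. Otherwise $C+e_0$ is a circuit.

We fix a direction on each edge of $G$. A \emph{directed cycle} is a cycle with a sense of traversal, and we identify it with its signed incidence vector. The directed cycles form an orientation of the cycle matroid. The cycles of a theta can be directed so that $C_1+C_2+C_3=0$, and we always direct them in this way.

\begin{definition}[Signing]
A \emph{signing} of $(G,\cB)$ is a map $\sigma$ from the directed cycles to $\{+,-,0\}$ such that:
\begin{enumerate}
\item $\sigma(-C)=-\sigma(C)$, and $\sigma(C)=0$ if and only if $C\in\cB$;
\item in every theta, the signs $\sigma(C_1),\sigma(C_2),\sigma(C_3)$ are all zero or include both $+$ and $-$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:signing}
Assume that some cycle of $G$ is not in $\cB$. Then $L(G,\cB)$ is orientable if and only if $(G,\cB)$ has a signing.
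\end{proposition}

\begin{proof}
Let $\cM$ be an orientation of $L(G,\cB)$. By Theorem~\ref{th:unique}, we may assume that the signed circuits of $\cM/e_0$ are the directed cycles. Each directed cycle $C$ extends to a unique signed circuit $(C,\sigma(C))$ of $\cM$, and $\sigma$ satisfies condition~1.

Consider a theta in which $\sigma(C_1)$ and $\sigma(C_2)$ are nonnegative, and eliminate an edge $f$ common to $C_1$ and $C_2$. The theta together with $e_0$ contains only one circuit avoiding $f$, namely $C_3$ or $C_3+e_0$. The signed circuit obtained agrees with $C_1+C_2=-C_3$ on the edges, so it is $(-C_3,-\sigma(C_3))$. Its sign at $e_0$ is nonnegative, hence $\sigma(C_3)\neq +$. By symmetry, if none of the three signs is negative then all are zero. The same holds if none is positive, which proves condition~2.

Conversely, let $\sigma$ be a signing and let $X$ be a set of edges with $|X|-r_G(X)=2$. The cycles in $X$ are either two edge-disjoint cycles or the three cycles of a theta. In both cases there is a linear form $\varphi$ on $\mathbb{R}^X$ whose sign on each of these directed cycles is given by $\sigma$. In the second case this follows from condition~2. Let $I$ be the signed incidence matrix of $X$. The oriented matroid of the real matrix
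$\left(\begin{smallmatrix}I&0\\ \varphi&-1\end{smallmatrix}\right)$
shows that the restriction of $\sigma$ to $X$ is liftable. By Theorem~\ref{th:LV}, $\sigma$ is liftable to an oriented matroid $\cM'$.

Some $C+e_0$ is a circuit of $\cM'$, so $e_0$ is not a loop, and $X+e_0$ has rank $r_G(X)+1$ for every set of edges $X$. If $X$ contains a cycle outside $\cB$, then $X$ spans $e_0$. Otherwise all cycles in $X$ are circuits of $\cM'$, so $X$ is spanned by a maximal forest and has rank $r_G(X)$. Thus $\cM'$ is an orientation of $L(G,\cB)$.
\end{proof}

\begin{example}\label{ex:fano}
Let $\cB$ consist of the three cycles of length four of $K_4$. Direct the four triangles as the boundary of a tetrahedron. The sum of any two of them is in $\cB$, so a signing would give them pairwise opposite signs, which is impossible. The matroid $L(K_4,\cB)$ is the dual of the Fano matroid.
\end{example}

\section{Definability and Boolean Circuits}

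\subsection{Second-order logic over matroids}

Formulas have variables for elements of the ground set, and variables for relations of any arity on the ground set. Relation variables of arity one are called set variables.

\begin{definition}
The atomic formulas are $e=f$, $V(e_1,\dots,e_t)$ for a relation variable $V$, and
\[
P\big(|X_1|,\dots,|X_t|,r(X_1),\dots,r(X_t)\big),
\]
where the $X_i$ are set variables and $P$ is any subset of $\mathbb{N}^{2t}$. The logic $\SO$ is obtained from them by Boolean connectives and by quantification over all variables. Its fragment $\MSO$ has only element and set variables.
\end{definition}

A class is \emph{definable} if it consists of the matroids which satisfy some sentence. Independence is expressed by $|X|=r(X)$, so $\MSO$ contains $MSO$ and its extension by modular counting. Since Boolean combinations of sets can be named by new variables, it also contains the language of \cite{MNW14}, with no restriction on quantifiers.

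\subsection{Signature}

A \emph{family} is a collection of matroids $(M_x)_{x\in\{0,1\}^N}$ on a common ground set $E$. We write $r_x$ for the rank function of $M_x$, and $n$ for $|E|$.

\begin{definition}
A family is \emph{$c$-local} if, for each $X\subseteq E$, the function $x\mapsto r_x(X)$ depends on at most $c$ coordinates. It is \emph{$b$-symmetric} if $E$ has a partition $E_1,\dots,E_b$ such that every permutation which preserves each part is an automorphism of every $M_x$.
\end{definition}

\begin{definition}[Signature]
In a $b$-symmetric family, the \emph{signature} of a tuple of sets $(X_1,\dots,X_t)$ is the list of the numbers
\[
\Big|E_i\cap\bigcap_{j\in J}X_j\setminus\bigcup_{j\notin J}X_j\Big|,
\qquad 1\le i\le b,\quad J\subseteq\{1,\dots,t\}.
\]
\end{definition}

\begin{lemma}\label{lem:signature}
There are at most $(n+1)^{b2^t}$ signatures of $t$-tuples. Two tuples with the same signature satisfy the same formulas in every $M_x$.
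\end{lemma}

\begin{proof}
A signature has $b2^t$ entries, each between $0$ and $n$. If two tuples have the same signature, choose bijections between the sets counted by corresponding entries. Together they form a permutation which preserves each $E_i$ and maps one tuple to the other.
\end{proof}

\subsection{From Matroids to Boolean Circuits}

A \emph{Boolean circuit} has AND and OR gates of unbounded fan-in, and its inputs are variables and their negations. Its size is its number of gates. The majority function is true when at least half of the variables are true.

\begin{theorem}[H\aa stad \cite{Has}]\label{th:hastad}
For every $\kappa$ there is $\varepsilon>0$ such that, for all large $N$, a Boolean circuit of depth at most $\kappa$ computing the parity or the majority of $N$ variables has size at least $2^{N^\varepsilon}$.
\end{theorem}

\begin{theorem}\label{th:translation}
Let $\phi$ be a sentence of $\SO$ and let $c$ be an integer. There is a constant $\kappa$ such that, for every $c$-local family with $n\ge2$, the set $\{x : M_x\models\phi\}$ is recognized by a Boolean circuit of depth at most $\kappa$ and of size at most:
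\begin{enumerate}
\item $2^{n^\kappa}$ in general;
\item $n^{\kappa b}$ if $\phi$ is in $\MSO$ and the family is $b$-symmetric.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $\phi$ in prenex form $Q_1V_1\dots Q_tV_t\,\psi$. Once the values of $V_1,\dots,V_t$ are fixed, the truth of $\psi$ in $M_x$ depends only on the ranks of at most $t$ sets. It is thus a function of at most $ct$ coordinates of $x$, and has a disjunctive normal form with at most $2^{ct}$ terms.

We replace each existential quantifier by an OR gate and each universal quantifier by an AND gate, with one child for each value of the variable. This gives a circuit of depth at most $t+2$. If $a\ge1$ bounds the arities, each of these gates has at most $2^{n^a}$ children, which proves the first bound.

For the second bound, we view elements as singletons. At a gate for $V_i$, the values of $V_1,\dots,V_{i-1}$ are fixed. By Lemma~\ref{lem:signature}, two values of $V_i$ which give the same signature to $(V_1,\dots,V_i)$ lead to children computing the same function of $x$. We keep one child for each signature, so the gate has at most $(n+1)^{b2^t}$ children.
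\end{proof}

\section{Orientable Matroids}\label{sec:orient}

The obstruction in Example~\ref{ex:fano} is a closed chain of triangles of odd length. We build such a chain of exponential length in a small graph, and let the word $x$ control its parity.

\subsection{A long chain of triangles}

Let $k\ge4$ and $N=2^{k-2}$. Take $K_4$ on the vertices $1,2,3,4$ and fix a direction on each edge. We replace each edge $e$ by a directed path of length $2k$, and we double every edge of these paths. The resulting graph $G$ has $24k$ edges. The two parallel edges at position $t$ of $e$ are called $(e,t,1)$ and $(e,t,-1)$, and they form a \emph{digon}. For a word $y\in\{1,-1\}^{2k}$, the \emph{route} $P(e,y)$ is the path formed by the edges $(e,t,y_t)$.

A cycle of $G$ which is not a digon follows a cycle of $K_4$ and uses one route over each of its edges. We call it a \emph{triangle} or a \emph{quadrangle} according to the length of that cycle of $K_4$. A set of edges without a digon contains at most one route over each edge of $K_4$. Hence the thetas of $G$ are of two kinds: either one of the three cycles is a digon, or they are two triangles and a quadrangle.

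The \emph{level} is the linear form $\lambda$ on $\mathbb{R}^{E(G)}$ which gives the value $s$ to the edge $(e,t,s)$. A directed digon has level $\pm2$, and $P(e,y)$ has level $\sum_t y_t$. There are $\binom{2k}{k}\ge 2^k=4N$ words of sum zero. We choose distinct such words $y(i,s)$ for $i\in\mathbb{Z}_N$ and $s\in\{1,2,3,4\}$.

Let $F_s$ be the triangle of $K_4$ which avoids the vertex $s$. We direct the $F_s$ as the boundary of a tetrahedron, so that any two traverse their common edge in opposite senses. For $x\in\{0,1\}^N$, the set of \emph{positions} is
\[
J_x=\{(i,s) : i\in\mathbb{Z}_N,\ 1\le s\le 3+x_i\}.
\]
It is ordered cyclically, by $i$ and then by $s$. We write $j^-$ and $j^+$ for the predecessor and the successor of $j$, and we set $F(j)=F_s$ if $j=(i,s)$. The second coordinates form a cyclic concatenation of the words $123$ and $1234$. Therefore $F(j^-)$, $F(j)$ and $F(j^+)$ are distinct, and $F(j)$ shares different edges with $F(j^-)$ and with $F(j^+)$.

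\begin{definition}
For $j\in J_x$, let $T_j$ be the triangle of $G$ which follows $F(j)$, in the same sense, and which uses:
\begin{itemize}
\item the route $P(e,y(j^-))$ over the edge $e$ common to $F(j)$ and $F(j^-)$;
\item the routes $P(e,y(j))$ over the two other edges $e$ of $F(j)$.
\end{itemize}
We set $Q_j=T_j+T_{j^+}$ and $\cB_x=\{Q_j : j\in J_x\}$.
\end{definition}

The word $y(j)$ is used only by $T_j$ and $T_{j^+}$. Thus one route of $T_j$ is shared with $T_{j^-}$ only, one is shared with $T_{j^+}$ only, and the third belongs to no other triangle of the chain. We call the third one \emph{private}. The triangles $T_j$ and $T_{j^+}$ form a theta and traverse their common route in opposite senses. Hence $Q_j$ is a directed quadrangle. It has level zero, because all its routes do.

\begin{lemma}\label{lem:local1}
The set $\cB_x$ is a linear class, and the matroids $M_x=L(G,\cB_x)$ form a $3$-local family.
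\end{lemma}

\begin{proof}
A theta without a digon has only one quadrangle. In a theta with a digon, the levels of the two other cycles sum to $\pm2$, so they are not both zero. Hence no theta contains two members of $\cB_x$.

The rank of a set $X$ does not depend on $x$ if $X$ contains $e_0$, a digon or a triangle, or if it contains no cycle. Any two cycles of length four of $K_4$ cover all its edges. Thus in the remaining case $X$ contains exactly one cycle, which is a quadrangle $Q$, and $r_x(X)$ depends only on whether $Q\in\cB_x$.

Choose a route of $Q$. If its word is not one of the $y(i,s)$, then $Q$ is never in $\cB_x$. If its word is $y(i,s)$, then $Q=Q_j$ implies $(i,s)\in\{j^-,j,j^+\}$. The quadrangle $Q_j$ is determined by the triple $(j^-,j,j^+)$. The triples of consecutive positions which contain $(i,s)$ are determined by $x_{i-1}$, $x_i$ and $x_{i+1}$.
\end{proof}

\subsection{Orientability and parity}

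Since $N$ is even, $|J_x|=3N+|x|$ has the same parity as $|x|$.

\begin{lemma}\label{lem:odd1}
If $|x|$ is odd, then $M_x$ is not orientable.
\end{lemma}

\begin{proof}
Let $\sigma$ be a signing. The cycles $T_j$, $T_{j^+}$ and $-Q_j$ form a theta and sum to zero, and only the last has sign zero. Hence $\sigma(T_{j^+})=-\sigma(T_j)\neq0$ for all $j$, which is impossible when $|J_x|$ is odd. We conclude by Proposition~\ref{prop:signing}.
\end{proof}

For the converse, we treat the routes as independent symbols, although they overlap in $G$. Let $W$ be the real vector space with the set of all routes as a basis. For a directed triangle or quadrangle $C$, let $[C]\in W$ be the signed sum of its routes. In a theta without a digon the routes are edge-disjoint, so $C_1+C_2+C_3=0$ implies $[C_1]+[C_2]+[C_3]=0$.

\begin{lemma}\label{lem:form}
If $|x|$ is even, there is a linear form $w$ on $W$ such that $w([Q_j])=0$ for all $j\in J_x$ and $w([T])\ne0$ for every directed triangle $T$ of $G$.
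\end{lemma}

\begin{proof}
A real vector space is not a finite union of proper subspaces. Applying this to the space of forms which vanish on all $[Q_j]$, it is enough to show that no $[T]$ is a linear combination of the $[Q_j]$. Assume that
\[
[T]=\sum_j u_j[Q_j]=\sum_j c_j[T_j],\qquad\text{where } c_j=u_j+u_{j^-}.
\]
The set $Z=\{j : c_j\neq0\}$ is not empty. For each $j\in Z$, the private route of $T_j$ occurs in $[T]$. Hence $|Z|\le3$ and $Z\neq J_x$.

Take a maximal interval of consecutive positions in $Z$. Its first triangle shares a route with the preceding one, and its last triangle shares a route with the following one. These two routes are distinct and not private, and both occur in $[T]$. Therefore $|Z|+2\le3$, so exactly one $c_j$ is nonzero.

As $|J_x|$ is even, there are signs $\epsilon_j=\pm1$ with $\epsilon_{j^+}=-\epsilon_j$ for all $j$. Then
$\sum_j\epsilon_jc_j=\sum_j(\epsilon_j+\epsilon_{j^+})u_j=0$, a contradiction.
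\end{proof}

\begin{lemma}\label{lem:even1}
If $|x|$ is even, then $M_x$ is orientable.
\end{lemma}

\begin{proof}
Let $w$ be given by Lemma~\ref{lem:form}. A directed cycle $C$ of level zero is not a digon, so $[C]$ is defined. We define $\sigma(C)$ by the first rule which applies:
\begin{enumerate}
\item if $\lambda(C)\ne0$, it is the sign of $\lambda(C)$;
\item if $w([C])\ne0$, it is the sign of $w([C])$;
\item if $C\in\cB_x$, it is zero;
\item otherwise it is any nonzero sign, subject to $\sigma(-C)=-\sigma(C)$.
\end{enumerate}
Both $\lambda$ and $w$ vanish on $\cB_x$, so $\sigma$ is zero exactly on $\cB_x$.

Consider a theta. The levels of its three cycles sum to zero. If they are not all zero, then one is positive and one is negative, and the first rule gives both signs. If they are all zero, then the theta has no digon. The three numbers $w([C_i])$ sum to zero, and they are not all zero because two of the cycles are triangles. The second rule then gives both signs. Thus $\sigma$ is a signing, and Proposition~\ref{prop:signing} applies.
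\end{proof}

We now have all the ingredients of the main theorem.

\begin{theorem}\label{th:orient}
The class of orientable matroids is not definable in $\SO$.
\end{theorem}

\begin{proof}
The family $(M_x)$ is $3$-local and has $24k+1$ elements. By Lemmas~\ref{lem:odd1} and \ref{lem:even1}, a defining sentence would hold in $M_x$ exactly when $|x|$ is even. Theorem~\ref{th:translation} would give Boolean circuits of bounded depth and of size $2^{k^{O(1)}}$ for the parity of $2^{k-2}$ variables. For large $k$, this contradicts Theorem~\ref{th:hastad}.
\end{proof}

The construction has the following algorithmic consequence.

\begin{corollary}
There is no integer $t$, polynomial $p$ and polynomial-time algorithm with an independence oracle such that a matroid on $\{1,\dots,n\}$ is orientable if and only if
\[
\exists w_1\,\forall w_2\cdots Q_t w_t\quad\text{the algorithm accepts }(1^n,w_1,\dots,w_t),
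\]
where the $w_i$ range over $\{0,1\}^{p(n)}$.
\end{corollary}

\begin{proof}
A query to $M_x$ can be answered by reading three bits of $x$. For fixed $w_1,\dots,w_t$, acceptance is thus computed by a decision tree of depth $n^{O(1)}$, and has a disjunctive normal form of size $2^{n^{O(1)}}$. Replacing the quantifiers by gates gives the same contradiction as above.
\end{proof}

\begin{remark}
The rank must be unbounded in Theorem~\ref{th:orient}. In a fixed rank $R$, a chirotope is a pair of relations of arity $R$, so orientability is definable in $\SO$. On the other hand, the matroids $M_x$ have bounded branch-width, since $M_x/e_0$ is a series-parallel extension of the cycle matroid of $K_4$.
\end{remark}

\section{Gammoids and Transversal Matroids}\label{sec:gammoid}

In this section we use the second bound of Theorem~\ref{th:translation}. Both constructions start from $2h$ disjoint \emph{blocks} $B_{c,u}$ of size $m$, where $1\le c\le h$ and $u\in\{0,1\}$. To a word $z\in\{0,1\}^h$ we associate the set
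\[
D(z)=B_{1,z_1}\cup\dots\cup B_{h,z_h}.
\]

\subsection{A ladder of lines}

Let $d\ge2$, and set
\[
h=2d,\qquad N=2^{d+1},\qquad m=2N+4,\qquad R=(h+1)m+2.
\]
Let $(g_t)$ be a cyclic Gray code of $\{0,1\}^d$. We define $z_i\in\{0,1\}^h$ for $i\in\mathbb{Z}_N$ by $z_{2t}=(g_t,g_t)$ and $z_{2t+1}=(g_{t+1},g_t)$. Consecutive words differ in one coordinate, and any other two distinct words differ in both halves. Let $D_i=D(z_i)$ and $U_i=D_i\cup D_{i+1}$. Then $|U_i|=(h+1)m$, and
\begin{equation}\label{eq:far}
|D_i\cup D_j|\ge(h+2)m\quad\text{if } j\notin\{i-1,i,i+1\}.
\end{equation}

The ground set $E$ consists of the blocks and of a set $S$ of six more elements. Two of them are $a_1$ and $a_2$. The four others are written $s_{i,u}$ with $i\in\mathbb{Z}_N$ and $u\in\mathbb{Z}_2$, where $s_{i,u}$ depends only on $u$ and on the parity of $i$. We set $S_i=\{a_1,a_2,s_{i,0},s_{i,1}\}$.

We also use two auxiliary elements $p_0,p_1\notin E$. For $v\in\mathbb{Z}_2$, let $\cA_i^v$ be the family of the six sets
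\[
\{a_1,p_0,p_1\},\quad\{a_2,p_0,p_1\},\quad
D_i+s_{i,u}+p_u,\quad D_{i+1}+s_{i+1,u+v}+p_u\qquad(u\in\mathbb{Z}_2).
\]
A set built from $D_j$ is said to have \emph{index} $j$. For $x\in\{0,1\}^N$ and $X\subseteq E$, we define
\[
r_x(X)=\min\Big(R,\ \min_{i\in\mathbb{Z}_N}\rho_{\cA_i^{x_i}}(X)\Big).
\]
Since $X$ contains neither $p_0$ nor $p_1$, exchanging these two elements in a subfamily does not change its value.

\begin{lemma}\label{lem:local2}
For each $X\subseteq E$, the number $r_x(X)$ depends on at most one coordinate of $x$.
\end{lemma}

\begin{proof}
Say that $X$ \emph{covers} $i$ if $|U_i\setminus X|\le5$. Assume that $X$ does not cover $i$. A subfamily of $\cA_i^v$ which involves both indices $i$ and $i+1$ has value at least $|X|+6-6$, so it does no better than the empty subfamily. The other subfamilies are the same for $v=0$ and $v=1$, up to exchanging $p_0$ and $p_1$. Hence $r_x(X)$ does not depend on $x_i$.

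If $X$ covers two indices, then $|X|\ge(h+2)m-10$ by \eqref{eq:far}. Every subfamily then has value at least $(h+2)m-16$, which is at least $R$ because $m\ge20$. In this case $r_x(X)=R$ for all $x$.
\end{proof}

\begin{lemma}\label{lem:even2}
If $|x|$ is even, then $r_x$ is the rank function of a gammoid.
\end{lemma}

\begin{proof}
There are $t_i\in\mathbb{Z}_2$ with $t_{i+1}=t_i+x_i$ for all $i\in\mathbb{Z}_N$. Let $\cA$ consist of $\{a_1,p_0,p_1\}$, $\{a_2,p_0,p_1\}$ and the $2N$ sets $D_i+s_{i,u}+p_{u+t_i}$. The first two sets and those of index $i$ or $i+1$ form $\cA_i^{x_i}$, up to exchanging $p_0$ and $p_1$. A subfamily of $\cA$ which is contained in none of these families involves two distinct indices which are not consecutive. By \eqref{eq:far}, its value is at least $(h+2)m-(2N+2)=R$. Therefore $r_x=\min(R,\rho_{\cA})$ on the subsets of $E$.

Let $E'=E+p_0+p_1$. We have $|E'|-R=(h-1)m+6>|\cA|$, so we can add copies of $E'$ to $\cA$ to obtain a family $\cA'$ of $|E'|-R$ sets. This family has a transversal. Indeed, we take $a_1$ and $a_2$ for the first two sets, we choose greedily in the $D_i$ for the next $2N$ sets, and we take unused elements for the copies of $E'$.

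The least value of a subfamily containing a copy of $E'$ is $R$. Hence $\rho_{\cA'}=\min(R,\rho_{\cA})$. By Proposition~\ref{prop:dual}, $r_x$ is the rank function of the restriction to $E$ of a strict gammoid.
\end{proof}

\begin{lemma}\label{lem:family}
For every $x$, the function $r_x$ is the rank function of a matroid $M_x$. These matroids form a $1$-local and $(2h+6)$-symmetric family.
\end{lemma}

\begin{proof}
An instance of a rank axiom involves at most four sets. By Lemma~\ref{lem:local2}, their ranks depend on at most four coordinates. As $N\ge8$, some word of even weight agrees with $x$ on these coordinates, and the instance holds by Lemma~\ref{lem:even2}. The definition of $r_x$ is invariant under permutations inside the blocks. We take as parts the $2h$ blocks and the six singletons of $S$.
\end{proof}

\begin{lemma}\label{lem:lines}
For all $x$ and $i$:
\begin{enumerate}
\item $(M_x/D_i)|S_i$ is the uniform matroid of rank two on four elements;
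\item $(M_x/U_i)|S$ is loopless of rank two, and its parallel classes are $\{a_1\}$, $\{a_2\}$ and the two pairs $\{s_{i,u},s_{i+1,u+x_i}\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X=U_i\cup Y$ with $Y\subseteq S$. A set of index other than $i$ and $i+1$ has at least $m\ge6$ elements outside $X$, so the subfamilies which contain one can be ignored. The remaining ones are subfamilies of $\cA_i^{x_i}$, up to exchanging $p_0$ and $p_1$. Hence $r_x(X)=\min(R,|U_i|+\rho(Y))$, where $\rho$ is the function associated with the six sets
\[
\{a_1,p_0,p_1\},\quad\{a_2,p_0,p_1\},\quad\{s_{i,u},p_u\},\quad\{s_{i+1,u+x_i},p_u\}\qquad(u\in\mathbb{Z}_2).
\]
Each of these sets has its own element of $S$. By Proposition~\ref{prop:dual}, $\rho$ is the rank function of a matroid of rank $8-6=2$. Since $R=|U_i|+2$, we obtain $r_x(Y\mid U_i)=\rho(Y)$.

The union of a nonempty subfamily $\cJ$ consists of $|\cJ|$ elements of $S$ and at least one $p_u$. Its value is thus at least $1$, and there is no loop. The value is $1$ exactly when this union contains $Y$ and only one $p_u$. For $|Y|=2$, such a subfamily exists exactly when $Y=\{s_{i,u},s_{i+1,u+x_i}\}$ for some $u$. This proves the second statement.

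For the first statement, take $X=D_i\cup Y$ with $Y\subseteq S_i$. The sets of index $i+1$ can now be ignored as well. The same computation, with four sets on $S_i+p_0+p_1$, gives rank two, no loop and no parallel pair in $S_i$.
\end{proof}

\begin{lemma}\label{lem:odd2}
If $|x|$ is odd, then $M_x$ is not orientable, not algebraic over any field, and not entropic.
\end{lemma}

\begin{proof}
\emph{Orientations.} In an oriented matroid of rank two with chirotope $\chi$, let
\[
\tau(s,s')=\chi(a_1,a_2)\,\chi(a_1,s)\,\chi(a_1,s')\,\chi(s,s').
\]
This sign is the same for $\chi$ and $-\chi$, and $\tau(s',s)=-\tau(s,s')$. It does not change when $s$ or $s'$ is replaced by a parallel element, because each of them occurs twice.

Let $\cM$ be an orientation of $M_x$, and let $\tau_i\neq0$ be the value of $\tau(s_{i,0},s_{i,1})$ in $(\cM/D_i)|S_i$. For $j\in\{i,i+1\}$, the oriented matroids $(\cM/D_j)|S_j$ and $(\cM/U_i)|S_j$ have the same underlying matroid by Lemma~\ref{lem:lines}. The signed circuits of the first therefore remain signed circuits after $U_i\setminus D_j$ is contracted, so the two are equal. We can thus compute both $\tau_i$ and $\tau_{i+1}$ in $(\cM/U_i)|S$, where the parallel pairs give $\tau_{i+1}=(-1)^{x_i}\tau_i$. Going around the cycle yields $\tau_0=-\tau_0$, a contradiction.

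\medskip
For the two other statements, let $A=\{a_1,a_2\}$ and $C_{i,u}=D_i+s_{i,u}$. Lemma~\ref{lem:lines} gives
\begin{equation}\label{eq:step}
r_x(A\mid C_{i,u})=r_x(A\mid C_{i,u}\cup C_{i+1,u+x_i})=r_x(A\mid C_{i+1,u+x_i})=1.
\end{equation}
Since $|x|$ is odd, the steps from $(i,u)$ to $(i+1,u+x_i)$ lead from $(0,0)$ to $(0,1)$. We write $D=D_0$, $s=s_{0,0}$ and $s'=s_{0,1}$. By the same lemma,
\begin{equation}\label{eq:free}
r_x(A\mid D)=r_x(\{s,s'\}\mid D)=2.
\end{equation}

\emph{Algebraic representations.} Assume that the elements of $M_x$ are represented in an algebraically closed extension of $\mathbb{K}$. Let $\mathbb{K}_C$ be the algebraic closure of $\mathbb{K}(C)$ in it. When $r_x(A\mid C)=1$, the polynomials in two variables over $\mathbb{K}_C$ which vanish at $(a_1,a_2)$ form a prime ideal of height one. This ideal has a unique generator $f_C$ with leading coefficient $1$ in the lexicographic order, and $f_C$ is irreducible.

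Suppose that $C\subseteq C'$ and $r_x(A\mid C)=r_x(A\mid C')=1$. Then $f_{C'}$ divides $f_C$. Since $\mathbb{K}_C$ is algebraically closed, $f_C$ stays irreducible over $\mathbb{K}_{C'}$, so $f_C=f_{C'}$. Applying this along the steps \eqref{eq:step}, we obtain $f_{D+s}=f_{D+s'}$.

If a coefficient $\gamma$ of this polynomial were outside $\mathbb{K}_D$, then both $s$ and $s'$ would be algebraic over $\mathbb{K}_D(\gamma)$, contrary to \eqref{eq:free}. So all coefficients are in $\mathbb{K}_D$. Then $r_x(A\mid D)\le1$, which again contradicts \eqref{eq:free}.

\medskip
\emph{Entropic representations.} Assume that the variables $\xi_e$ represent $M_x$, on a space where every point has positive probability. Let $\mu_C$ be the conditional distribution of $\xi_A$ given $\xi_C$, viewed as a random variable. If $C\subseteq C'$ and $r_x(A\mid C)=r_x(A\mid C')$, then $\xi_A$ and $\xi_{C'}$ are independent given $\xi_C$, so $\mu_C=\mu_{C'}$. By \eqref{eq:step}, we obtain $\mu_{D+s}=\mu_{D+s'}$.

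By \eqref{eq:free}, the variables $\xi_s$ and $\xi_{s'}$ are independent once the value of $\xi_D$ is fixed. A function of the first which equals a function of the second is then constant. Hence $\mu_{D+s}$ is a function of $\xi_D$, and it is equal to $\mu_D$. This gives $r_x(A\mid D+s)=r_x(A\mid D)$, whereas these numbers are $1$ and $2$.
\end{proof}

\begin{theorem}\label{th:gammoid}
Let $\mathcal{C}$ be a class of matroids which contains all gammoids, and each of whose members is orientable, algebraic or entropic. Then $\mathcal{C}$ is not definable in $\MSO$.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:even2} and \ref{lem:odd2}, $M_x\in\mathcal{C}$ if and only if $|x|$ is even. The family has $2hm+6=2^{O(d)}$ elements, and it is $1$-local and $(4d+6)$-symmetric by Lemma~\ref{lem:family}. By Theorem~\ref{th:translation}, a defining sentence would give Boolean circuits of bounded depth and of size $2^{O(d^2)}$ for the parity of $2^{d+1}$ variables. This contradicts Theorem~\ref{th:hastad}.
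\end{proof}

Gammoids are representable over the reals, hence orientable, so the theorem applies to the class of gammoids itself.

\begin{corollary}
The class of gammoids is not definable in $\MSO$.
\end{corollary}

\begin{remark}
The theorem also applies to the matroids algebraic over a given field and to the entropic matroids. The recognition of algebraic matroids \cite{BY} and of entropic matroids \cite{KY} is undecidable. This already excludes defining sentences with computable predicates for the classes treated there, but it says nothing about the intermediate classes. As a by-product, the theorem covers the classes of representable matroids considered in \cite{MNW14,MNW18}.
\end{remark}

\subsection{Transversal matroids}

The gammoids of Lemma~\ref{lem:even2} are obtained by deleting $p_0$ and $p_1$, and that construction does not show that they are strict. We therefore use another family, which encodes a threshold instead of a parity.

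Let $h\ge4$ be a power of two, and set $R=3\cdot2^{h-2}$ and $m=R/h$. The ground set $E$ is now the union of the $2h$ blocks. The coordinates of $x$ are indexed by the words $z\in\{0,1\}^h$. The sets $D(z)$ have size $R$, and any two of them share at most $R-m\le R-2$ elements. Hence there is a sparse paving matroid $M_x$ with rank function
\[
r_x(X)=\begin{cases}R-1&\text{if $X=D(z)$ for some $z$ with $x_z=1$,}\\ \min(|X|,R)&\text{otherwise.}\end{cases}
\]
This family is $1$-local and $2h$-symmetric. The next lemma can be derived from the Mason--Ingleton characterization of transversal matroids, but a direct proof is short.

\begin{lemma}\label{lem:threshold}
The matroid $M_x$ is transversal if and only if $|x|\le R$.
\end{lemma}

\begin{proof}
Assume that $M_x$ has a presentation with $R$ sets. If $x_z=1$, then $D(z)$ is a circuit of size $R$. By Hall's theorem it meets exactly $R-1$ sets of the presentation, so it avoids one. Two such circuits cannot avoid the same set, since their union has rank $R$. Hence $|x|\le R$.

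Conversely, let $|x|\le R$. Consider the family formed by the sets $E\setminus D(z)$ with $x_z=1$ and by $R-|x|$ copies of $E$. A set $X$ of size $R$ is a transversal if and only if $|X\cap\bigcup\cJ|\ge|\cJ|$ for every subfamily $\cJ$. This inequality holds when $\cJ$ contains a copy of $E$. When $\cJ$ consists of a single set $E\setminus D(z)$, it fails exactly if $X=D(z)$.

In the remaining case, $\cJ$ corresponds to at least two words. Let $t\ge1$ be the number of coordinates on which they do not all agree. The union of $\cJ$ misses $(h-t)m$ elements of $E$, so it contains at least $tm$ elements of $X$. If $t=h$, then $|\cJ|\le R=tm$. If $t<h$, then $|\cJ|\le2^t\le tm$, because
\[
\frac{2^t}{t}\le\frac{2^{h-1}}{h-1}\le\frac{3\cdot2^{h-2}}{h}=m.
\]
The transversals of the family are thus exactly the bases of $M_x$.
\end{proof}

\begin{theorem}\label{th:transversal}
Neither the transversal matroids nor the strict gammoids are definable in $\MSO$.
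\end{theorem}

\begin{proof}
The ground set has $2R=2^{O(h)}$ elements. By Theorem~\ref{th:translation} and Lemma~\ref{lem:threshold}, a sentence defining the transversal matroids would give Boolean circuits of bounded depth and of size $2^{O(h^2)}$ for the condition $|x|\le3\cdot2^{h-2}$. We set half of the $2^h$ variables to $1$. The condition then says that at least half of the other $2^{h-1}$ variables are $0$, which contradicts Theorem~\ref{th:hastad}. The dual rank of $X$ is $|X|+r(E\setminus X)-r(E)$, so definability in $\MSO$ is preserved by duality. The statement for strict gammoids follows.
\end{proof}

\begin{remark}
The restriction to monadic quantifiers is necessary here. A transversal matroid has a presentation with at most $|E|$ sets, which can be described by a binary relation on $E$. So can a matching of a set into this presentation. Thus binary relations are enough to define the transversal matroids.
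\end{remark}

\section{Conclusion}

We have shown that no second-order axiom characterizes the orientable matroids, and that no monadic axiom characterizes the gammoids or the transversal matroids. In each case, the rank of a set reads a bounded number of bits of a long word, while membership in the class computes its parity or a threshold. Since the Boolean circuits need not be uniform, arbitrary predicates on ranks and cardinalities come at no cost.

Signatures no longer help once binary relations are allowed, and the construction of Section~\ref{sec:orient} needs a class with doubly exponentially many members on $n$ elements. This leaves two questions:
\begin{itemize}
\item Are the gammoids definable with relations of arity at most two?
\item Is there a class definable in $\MSO$ which contains all transversal matroids and only representable matroids?
\end{itemize}

\end{document}
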